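\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\K}{\mathbf{K}}
\newcommand{\Kf}{\mathbf{K}_{\sharp}}
\newcommand{\Kp}{\mathbf{K}^{+}_{\sharp}}
\newcommand{\Lf}{\mathcal{L}_{\sharp}}
\newcommand{\Pow}{\mathcal{P}}
\newcommand{\sem}[1]{\lVert #1\rVert}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\dia}{\Diamond}

\title{Completeness for Flat Modal Fixpoint Logics\\ via Finite Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A flat modal fixpoint logic adds to polymodal logic a least fixpoint
connective $\sharp_\gamma$ for each formula $\gamma$ in a given set $\Gamma$.
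Santocanale and Venema proved that the Kozen--Park system $\Kf(\Gamma)$ is
complete when all members of $\Gamma$ are untied, and that an extension
$\Kp(\Gamma)$ is complete for every $\Gamma$.

We derive both theorems from one explicit construction of a finite Kripke
frame. A state of this frame is an atom of a finite Boolean algebra together
with a queue of fixpoint variables. The construction works in any modal
algebra, and so the structural analysis of the Lindenbaum algebra on which the
original proof rests is no longer needed. We also show by an example that
$\Kf(\Gamma)$ can be incomplete, answering a question of Santocanale and
Venema.

\smallskip\noindent
\textbf{Keywords.} modal logic, least fixpoint, completeness, modal algebra,
finite model
\end{abstract}

\section{Introduction}

Let $\Gamma$ be a set of modal formulas $\gamma(x,\vec p)$, each positive in
the variable $x$. The \emph{flat modal fixpoint language} $\Lf(\Gamma)$ has,
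besides the usual modal connectives, a connective $\sharp_\gamma$ for each
$\gamma\in\Gamma$. The formula $\sharp_\gamma(\vec\psi)$ denotes the least
fixpoint $\mu x.\gamma(x,\vec\psi)$. For instance, $p\lor\dia x$ yields the
reachability operator of PDL, while $q\lor(p\land\dia x)$ and
$q\lor(p\land\Box x)$ yield the until operators of CTL. The obvious candidate
for an axiomatization follows Kozen's system for the modal
$\mu$-calculus~\cite{Kozen83}.

\begin{definition}\label{d:K}
The system $\Kf(\Gamma)$ extends the polymodal logic $\K$, for each
$\gamma\in\Gamma$, with the axiom and the rule
\[
\gamma(\sharp_\gamma(\vec p),\vec p)\to\sharp_\gamma(\vec p),
\qquad\qquad
\frac{\gamma(y,\vec p)\to y}{\sharp_\gamma(\vec p)\to y}\,.
\]
All axioms and rules in this paper are schemes: arbitrary formulas of
$\Lf(\Gamma)$ may be substituted for their variables.
\end{definition}

Santocanale and Venema~\cite{SV} established two results. The first concerns
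\emph{untied} formulas, in which the use of conjunction is restricted:
\begin{center}
if every $\gamma\in\Gamma$ is untied, then $\Kf(\Gamma)$ is sound and complete.
\end{center}
The second concerns a system $\Kp(\Gamma)$, which has finitely many further
axioms and rules for each $\gamma$, computable from $\gamma$:
\begin{center}
for every $\Gamma$, the system $\Kp(\Gamma)$ is sound and complete.
\end{center}
Neither is an immediate consequence of Walukiewicz' completeness theorem for
the $\mu$-calculus~\cite{Wal}, since a derivation in that calculus may leave
the language $\Lf(\Gamma)$. We give a short proof of both
(Theorems~\ref{t:untied} and~\ref{t:general}).

The proof in~\cite{SV} first shows that the Lindenbaum algebra is rigid. From
this it deduces that the diamonds are residuated and that certain systems of
equations are finitary $\mathcal O$-adjoints. By a theorem of
Santocanale~\cite{San}, the least fixpoints of these systems are constructive,
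that is, they are the joins of their finite approximants. Constructiveness is
then transferred to the connectives $\sharp_\gamma$. Finally, a model is
obtained as the limit of an infinite sequence of networks, by repairing
defects.

Our proof uses none of these steps. We approximate fixpoints inside a
\emph{finite} Boolean subalgebra, rounding upwards at each stage. This process
stops for trivial reasons, and it gives a rank to each pair of an atom and a
pending least fixpoint. In passing from an atom to its successors we can lower
the rank of one pending fixpoint, but perhaps not of several at once. We
therefore keep the pending fixpoints in a queue and lower the rank of its head.
In the systems of equations that arise, each entry of the queue needs to pass
on at most one entry to a successor, so that no entry ever has to move
backwards. This gives a finite frame and a numerical measure of progress on it
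(Theorem~\ref{t:rep}). The same frame construction serves for both axiom
systems.

Let us say what is taken from earlier work. The axiom systems, and the
comparison of fixpoints in Section~\ref{s:compare}, are from~\cite{SV} and rest
on the subset construction of Arnold and Niwi\'nski~\cite{AN}; we prove the
parts that we need. Applying the induction rule to a disjunction of atoms is
the method of Kozen and Parikh for PDL~\cite{KP} and of Emerson and Halpern for
CTL~\cite{EH}. Rooduijn and Venema~\cite{RV} use finite canonical models for
the continuous $\mu$-calculus, which excludes $\mu x.\Box x$. Serving
eventualities in turn is also a classical idea~\cite{EH}, and our queues are
relatives of the priority lists in the focus games of Lange and
Stirling~\cite{LS}. Schr\"oder and Venema~\cite{SchV} generalize the
completeness of $\Kf(\Gamma)$ to coalgebraic logics, under a syntactic
restriction on $\Gamma$ and again by way of $\mathcal O$-adjoints. The work
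closest to ours is that of Enqvist~\cite{Enq}, who already avoids
$\mathcal O$-adjoints by combining the PDL-style use of induction with foci. He
treats untied connectives in the presence of converse, builds his models from
networks, and does not treat $\Kp(\Gamma)$. Our contribution is the finite
construction that replaces the networks and covers both systems. Converse
modalities are outside its scope.

The proof uses three textbook facts: the completeness of $\K$, the ultrafilter
theorem, and the ordinal approximation of least fixpoints in powersets.

\paragraph{Overview of the paper.}
Section~\ref{s:prelim} fixes notation, and Section~\ref{s:ax} recalls the
definition of $\Kp(\Gamma)$. Section~\ref{s:compare} relates the fixpoints of
$\gamma$ to those of the associated systems of equations. In
Section~\ref{s:sc} we deduce the two completeness theorems from the finite
representation theorem, which is proved in Section~\ref{s:rep}.
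Section~\ref{s:inc}, on which nothing else depends, shows that $\Kf(\Gamma)$ is
not complete in general.

\section{Preliminaries}\label{s:prelim}

This section collects the notions used in the sequel. For modal logic and modal
algebras we refer to~\cite{BRV}.

\subsection*{Flat modal fixpoint logic}

Fix a finite set $I$ of actions. \emph{Modal formulas} are built from variables
and $\top$ by $\neg$, $\land$ and $\dia_i$ ($i\in I$); the other Boolean
connectives and $\Box_i$ are abbreviations. In each $\gamma(x,\vec p)\in\Gamma$,
every occurrence of $x$ is under an even number of negations. We call the
variables $\vec p$ the \emph{parameters} of $\gamma$; there may be none. A
Kripke model consists of a frame $(W,(R_i)_{i\in I})$ and a valuation. The truth
set $\sem\varphi\subseteq W$ is defined as usual, with the additional clause
that $\sem{\sharp_\gamma(\vec\psi)}$ is the least $P\subseteq W$ such that
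$\gamma(P,\sem{\vec\psi})\subseteq P$.

\subsection*{Modal algebras}

A \emph{modal algebra} is a Boolean algebra with operations $\dia_i$ that
preserve finite joins, including the empty one. The powerset $\Pow(W)$ of a
frame is an example. We write $\varphi\equiv\psi$ if the modal formulas
$\varphi$ and $\psi$ are equivalent in all Kripke models. By the completeness
of $\K$ they then take equal values in all modal algebras. A \emph{prefixpoint}
of a monotone map $f$ is an element $a$ with $f(a)\le a$. A least prefixpoint
$m$ is a fixpoint, because $f(m)$ is again a prefixpoint.

\subsection*{The cover modality}

For a finite set $\Phi$ of formulas, put
$\nabla_i\Phi:=\Box_i\bigvee\Phi\land\bigwedge_{\varphi\in\Phi}\dia_i\varphi$.
This says that each $i$-successor satisfies some member of $\Phi$, and each
member holds at some $i$-successor. The following laws are standard
(cf.~\cite{JW}):
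\begin{gather}
\dia_i\varphi\equiv\nabla_i\{\varphi,\top\},\qquad
\Box_i\varphi\equiv\nabla_i\emptyset\lor\nabla_i\{\varphi\},\label{e:def}\\
\nabla_i\big(\Phi\cup\{\textstyle\bigvee\Psi\}\big)\equiv
\bigvee_{\emptyset\ne\Psi'\subseteq\Psi}\nabla_i(\Phi\cup\Psi'),\label{e:or}\\
\nabla_i\Phi\land\nabla_i\Psi\equiv
\textstyle\bigvee_{F}\nabla_i\{\varphi\land\psi\mid(\varphi,\psi)\in F\}.
\label{e:and}
\end{gather}
Here $F$ ranges over the subsets of $\Phi\times\Psi$ that project onto both
factors. To see the implications from left to right in \eqref{e:or} and
\eqref{e:and}, let $\Psi'$ consist of the members of $\Psi$ true at some
$i$-successor, and $F$ of the pairs jointly true at some $i$-successor. The
other implications are immediate.

\begin{definition}\label{d:untied}
The formulas \emph{untied in $x$} are given by the grammar
\[
\varphi::=x\mid\top\mid\varphi\lor\varphi\mid c\land\varphi\mid
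\textstyle\bigwedge_{i\in J}\nabla_i\Phi_i ,
\]
where $c$ is a modal formula without $x$, $J\subseteq I$, and each $\Phi_i$ is
a finite set of untied formulas.
\end{definition}

This includes the untied formulas of~\cite{SV}, where $c\land\varphi$ is
allowed only for $\varphi$ of the last form.

\subsection*{Systems of equations}

\begin{definition}
Let $Y$ be a finite set of variables. An \emph{item} is an expression
$c\land\bigwedge Q$ with $Q\subseteq Y$. A \emph{clause} is an expression
\[
c\land\textstyle\bigwedge_{i\in J}\nabla_i\Phi_i ,
\]
where $J\subseteq I$ and each $\Phi_i$ is a finite set of items. In both cases
$c$ is called a \emph{coefficient}. A \emph{system} is a family
$T=(\tau_y)_{y\in Y}$ of finite disjunctions of clauses. It is \emph{simple} if
each of its items has at most one variable, and so has the form $c$ or
$c\land y$.
\end{definition}

Coefficients will be either modal formulas in the parameters $\vec p$ or
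elements of a modal algebra $A$, and we omit a coefficient $\top$. Once the
coefficients have values in $A$, the system defines a monotone map
$T\colon A^Y\to A^Y$, and we can speak of its prefixpoints.

\section{The axiomatization $\Kp(\Gamma)$}\label{s:ax}

We now recall from~\cite[Section~3]{SV} how a formula $\gamma\in\Gamma$ gives
rise to two systems $T_\gamma$ and $T_\gamma^+$, and how the latter gives rise
to axioms and rules.

\subsection*{Preprocessing}

Define \emph{special conjunctions} $\phi$ and \emph{members} $\theta$ by
\[
\phi::=c\land\textstyle\bigwedge_{i\in J}\nabla_i\Theta_i ,\qquad\qquad
\theta::=c\mid c\land x\mid\phi\mid\phi\land x ,
\]
where $c$ is a modal formula in $\vec p$, $J\subseteq I$, and each $\Theta_i$
is a finite set of members. These expressions are always taken with a fixed
parse. A \emph{normal form} of $\gamma$ is a finite disjunction $\gamma'$ of
special conjunctions such that $(\gamma\to x)\equiv(\gamma'\to x)$. Thus
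$\gamma$ and $\gamma'$ have the same prefixpoints in every modal algebra.

\begin{lemma}\label{l:nf}
Every $\gamma\in\Gamma$ has a normal form. If $\gamma$ is equivalent to an
untied formula, it has one without members of the form $\phi\land x$.
\end{lemma}

\begin{proof}
Consider the formulas equivalent to a finite disjunction of members. They
include $x$ and all modal formulas in $\vec p$. They are closed under $\lor$
and, by \eqref{e:or}, under $\nabla_i$. For closure under $\land$ it suffices
to conjoin two members, which we do by induction on the nesting depth of
$\nabla$. Merge the coefficients and the conjuncts $x$. Whenever both members
have a conjunct $\nabla_i\Theta$ for the same $i$, apply \eqref{e:and}, the
induction hypothesis and \eqref{e:or}. Then distribute. Pushing negations
inwards and using \eqref{e:def}, we conclude that $\gamma$ is equivalent to a
disjunction of members.

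For an untied formula, induction on Definition~\ref{d:untied} gives such a
disjunction using only \eqref{e:or}, distributivity and the merging of
coefficients. No member $\phi\land x$ is produced in this way.

Finally, delete the disjuncts of the forms $c\land x$ and $\phi\land x$. Since
they imply $x$, this does not affect $\gamma\to x$. A disjunct $c$ is a special
conjunction with $J=\emptyset$.
\end{proof}

\subsection*{Step 1: from a formula to a system}

Fix a normal form $\gamma'$. Let $Z$ contain a variable $z_\phi$ for
$\phi=\gamma'$, which we also call $z_0$, and a variable $z_\phi$ for each
special conjunction $\phi$ that occurs in $\gamma'$ under a $\nabla$. We obtain
$\tau_{z_\phi}$ from $\phi$ by replacing, in its outermost cover modalities,
the members
\[
c\land x,\quad \phi',\quad \phi'\land x
\qquad\text{by the items}\qquad
c\land z_0,\quad z_{\phi'},\quad z_{\phi'}\land z_0 .
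\]
This defines a system $T_\gamma=(\tau_z)_{z\in Z}$. It is simple if $\gamma'$
has no members of the form $\phi'\land x$. Put $\chi_{z_0}:=x$, and
$\chi_{z_\phi}:=\phi$ for the other variables. By construction,
\begin{equation}\label{e:layers}
\tau_{z_\phi}[\vec\chi/\vec z\,]=\phi .
\end{equation}

\subsection*{Step 2: from a system to a simple system}

Introduce a variable $y_S$ for each nonempty $S\subseteq Z$. A conjunction of
two items is equivalent to an item. Hence, by \eqref{e:and} and distributivity,
$\bigwedge_{z\in S}\tau_z$ is equivalent to a disjunction of clauses. In this
disjunction replace each item $c\land\bigwedge Q$ with $Q\neq\emptyset$ by
$c\land y_Q$, and call the result $\sigma_S$. Then $T^+_\gamma:=(\sigma_S)_S$
is a simple system, and
\begin{equation}\label{e:subset}
\sigma_S\big[(\textstyle\bigwedge Q)_Q/\vec y\,\big]\equiv
\bigwedge_{z\in S}\tau_z .
\end{equation}

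\begin{example}
The monomodal formula $p\lor\dia(x\land\dia x)$ has the normal form
$p\lor\nabla\{\top,\nabla\{\top,x\}\land x\}$. The system $T_\gamma$ consists
of $\tau_0=p\lor\nabla\{\top,z_1\land z_0\}$ and $\tau_1=\nabla\{\top,z_0\}$.
For $T_\gamma^+$ we may take
\[
\sigma_0=p\lor\nabla\{\top,y_{01}\},\qquad
\sigma_1=\nabla\{\top,y_0\},\qquad
\sigma_{01}=(p\land\nabla\{\top,y_0\})\lor\nabla\{\top,y_{01}\}.
\]
\end{example}

\subsection*{Step 3: the axioms and rules}

\begin{definition}\label{d:Kp}
Put $\chi^\sharp_S:=\bigwedge_{z\in S}\chi_z[\sharp_\gamma(\vec p)/x]$. The
system $\Kp(\Gamma)$ extends $\Kf(\Gamma)$, for each $\gamma\in\Gamma$ and each
nonempty $S\subseteq Z$, with the axiom and the rule
\[
\sigma_S[\vec\chi^{\,\sharp}/\vec y\,]\to\chi^\sharp_S ,
\qquad\qquad
\frac{\{\sigma_Q\to y_Q\mid\emptyset\ne Q\subseteq Z\}}{\chi^\sharp_S\to y_S}\,.
\]
\end{definition}

In words, $\vec\chi^{\,\sharp}$ is declared to be the least prefixpoint of
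$T_\gamma^+$.

\begin{remark}
Everything below holds for any normal form $\gamma'$ and any simple system
satisfying \eqref{e:subset}. The axiomatization of~\cite{SV} is the case where
the coefficients of special conjunctions are conjunctions of literals and all
other coefficients are $\top$.
\end{remark}

\section{Comparing least fixpoints}\label{s:compare}

We need two facts about the systems just defined. In both, the parameters have
fixed values, which we suppress.

\begin{proposition}\label{p:layers}
If $m$ is the least prefixpoint of $\gamma$ in a modal algebra $A$, then
$(\chi_z(m))_{z\in Z}$ is the least prefixpoint of $T_\gamma$ in $A$.
\end{proposition}

\begin{proof}
The element $m$ is also the least prefixpoint of $\gamma'$. By
\eqref{e:layers} and $\gamma'(m)\le m$, the given vector is a prefixpoint of
$T_\gamma$. Let $\vec b$ be any prefixpoint, and put $d:=b_{z_0}$. Induction on
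the nesting depth of $\phi$, using \eqref{e:layers} and monotonicity, gives
\[
\phi(d)\le\tau_{z_\phi}(\vec b)\le b_{z_\phi}\qquad(z_\phi\in Z).
\]
In particular $\gamma'(d)\le d$. Hence $m\le d=b_{z_0}$, and
$\phi(m)\le\phi(d)\le b_{z_\phi}$ for all $z_\phi\in Z$.
\end{proof}

\begin{proposition}\label{p:subset}
If $m$ is the least prefixpoint of $\gamma$ in the powerset algebra of a frame,
then $(\bigcap_{z\in S}\chi_z(m))_S$ is the least prefixpoint of $T_\gamma^+$
in that algebra.
\end{proposition}

\begin{proof}
Define $\iota(\vec P)_S:=\bigcap_{z\in S}P_z$ for $\vec P\in\Pow(W)^Z$. By
\eqref{e:subset}, $T_\gamma^+\circ\iota=\iota\circ T_\gamma$. As each $S$ is
finite and nonempty, $\iota$ preserves the bottom element and unions of chains.
By transfinite induction it sends each ordinal approximant of the least
prefixpoint of $T_\gamma$ to the corresponding approximant for $T^+_\gamma$. So
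it sends the one least prefixpoint to the other, and
Proposition~\ref{p:layers} applies.
\end{proof}

\section{Soundness and completeness}\label{s:sc}

We can now state the two theorems of Santocanale and Venema.

\begin{theorem}\label{t:untied}
If each $\gamma\in\Gamma$ is equivalent to a formula untied in $x$, then
$\Kf(\Gamma)$ is sound and complete for the Kripke semantics of $\Lf(\Gamma)$.
\end{theorem}

\begin{theorem}\label{t:general}
For every $\Gamma$, the system $\Kp(\Gamma)$ is sound and complete for the
Kripke semantics of $\Lf(\Gamma)$.
\end{theorem}

In both cases the proof refutes each underivable formula in a finite model. It
rests on the following result, proved in the next section. Given a system $T$
and a map $h$ defined on its coefficients, let $T^h=(\tau^h_y)_{y\in Y}$ be the
result of replacing each coefficient $c$ by $h(c)$.

\begin{theorem}[Finite representation]\label{t:rep}
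Let $A$ be a modal algebra, and let $T$ be a simple system with coefficients in
$A$ that has a least prefixpoint $\vec m$ in $A$. Let $B$ be a finite Boolean
subalgebra of $A$ containing the coefficients of $T$ and the components of
$\vec m$. Then there are a finite frame $(W,(R_i)_{i\in I})$ and an injective
Boolean homomorphism $h\colon B\to\Pow(W)$ such that
\begin{enumerate}
\item[(a)] $h(\dia_ib)=\dia_ih(b)$ whenever $b$ and $\dia_ib$ belong to $B$;
\item[(b)] $h(\vec m)\le\vec P$ for every prefixpoint $\vec P$ of $T^h$ in
$\Pow(W)$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorems~\ref{t:untied} and~\ref{t:general}]
The axioms and rules of Definition~\ref{d:K} are sound by the semantics of
$\sharp_\gamma$, and those of Definition~\ref{d:Kp} by
Proposition~\ref{p:subset}.

For completeness, let $A$ be the Lindenbaum algebra of the system in question.
This is the modal algebra of the classes $[\psi]$ of $\Lf(\Gamma)$-formulas
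modulo provable equivalence. By Definition~\ref{d:K},
$[\sharp_\gamma(\vec\psi)]$ is the least prefixpoint of
$\gamma(\,\cdot\,,[\vec\psi])$ in $A$.

For each $\gamma\in\Gamma$ there are a simple system $E_\gamma$ and a vector
$\vec\xi_\gamma(\vec p)$ of formulas, one of which is $\sharp_\gamma(\vec p)$,
such that for all $\vec\psi$:
\begin{enumerate}
\item[(i)] $[\vec\xi_\gamma(\vec\psi)]$ is the least prefixpoint of $E_\gamma$
in $A$, with parameters $[\vec\psi]$;
\item[(ii)] in every Kripke model, $\sem{\vec\xi_\gamma(\vec\psi)}$ is a
prefixpoint of $E_\gamma$, with parameters $\sem{\vec\psi}$.
\end{enumerate}
For Theorem~\ref{t:untied}, take the system $T_\gamma$, which is simple for the
normal form in the second part of Lemma~\ref{l:nf}, and the formulas
$\chi_z[\sharp_\gamma(\vec p)/x]$. Then (i) and (ii) are instances of
Proposition~\ref{p:layers}. For Theorem~\ref{t:general}, take $T_\gamma^+$ and
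$\vec\chi^{\,\sharp}$. Then (i) is Definition~\ref{d:Kp} and (ii) follows from
Proposition~\ref{p:subset}. From here on the two proofs coincide.

Let $\varphi$ be underivable. For each subformula $\sharp_\gamma(\vec\psi)$ of
$\varphi$, take a copy of $E_\gamma$ on a separate set of variables, and
replace each coefficient $c(\vec p)$ by $[c(\vec\psi)]$. Together these copies
form a simple system $T$ with coefficients in $A$. By (i) it has a least
prefixpoint $\vec m$, made up of the vectors $[\vec\xi_\gamma(\vec\psi)]$. Let
$B$ be the Boolean subalgebra of $A$ generated by the following finitely many
elements:
\begin{itemize}
\item the components of $\vec m$ and the classes of the subformulas of
$\varphi$;
\item the classes $[\delta(\sharp_\gamma(\vec\psi),\vec\psi)]$, where
$\sharp_\gamma(\vec\psi)$ is a subformula of $\varphi$ and $\delta(x,\vec p)$
is a subformula of $\gamma$ or of a coefficient of $E_\gamma$.
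\end{itemize}
Take the frame and the map $h$ of Theorem~\ref{t:rep}, and give each variable
$p$ of $\varphi$ the value $h[p]$.

We show by induction that $h[\psi]=\sem\psi$ for all subformulas $\psi$ of
$\varphi$. The Boolean cases are clear, and the modal case is (a). Consider a
subformula $\sharp_\gamma(\vec\psi)$, and put
$M:=h[\sharp_\gamma(\vec\psi)]$. By the induction hypothesis
$h[\vec\psi]=\sem{\vec\psi}$. So for each $\delta$ as above, (a) and an
induction on $\delta$ give
\[
h[\delta(\sharp_\gamma(\vec\psi),\vec\psi)]=\delta(M,\sem{\vec\psi}).
\]
For $\delta=\gamma$, this equation and the prefixpoint axiom yield
$\gamma(M,\sem{\vec\psi})\subseteq M$, so that
$\sem{\sharp_\gamma(\vec\psi)}\subseteq M$. For the coefficients $\delta$, it
shows that the copy of $E_\gamma$ in $T^h$ belonging to this subformula is just
$E_\gamma$ with parameters $\sem{\vec\psi}$. Assign
$\sem{\vec\xi_\gamma(\vec\psi)}$ to the variables of this copy, and $W$ to all
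other variables. By (ii) this is a prefixpoint of $T^h$, and so (b) gives
$M\subseteq\sem{\sharp_\gamma(\vec\psi)}$. This completes the induction.

Since $[\varphi]\ne\top$ and $h$ is injective, $\sem\varphi=h[\varphi]\ne W$.
\end{proof}

\begin{remark}
Two algebraic results that are intermediate steps in~\cite{SV} now follow as
corollaries. Evaluating formulas in the disjoint union of the countermodels
embeds the Lindenbaum algebra in a powerset algebra, preserving each
$\sharp_\gamma$. Moreover, $[\sharp_\gamma(\vec\psi)]$ is the join of its
finite approximants. Indeed, if each of them provably implies $\rho$, then
$\sharp_\gamma(\vec\psi)\to\rho$ holds in all finite models and is therefore
derivable. The finite model property itself is well known, even for the full
$\mu$-calculus~\cite{Kozen88}.
\end{remark}

\section{A finite representation theorem}\label{s:rep}

This section is devoted to the proof of Theorem~\ref{t:rep}. Fix $A$,
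$T=(\tau_y)_{y\in Y}$, $\vec m$ and $B$ as in its statement. By an \emph{atom}
we mean an atom of $B$.

\subsection*{Ranks}

The first lemma is the only place where we use that $\vec m$ is the
\emph{least} fixpoint.

\begin{lemma}\label{l:rank}
There is a chain $\vec\bot=\vec b^{\,0}\le\vec b^{\,1}\le\dots\le
\vec b^{\,N}=\vec m$ in $B^Y$ such that, for all atoms $a$, all $y\in Y$ and
all $n<N$,
\[
a\le b^{n+1}_y\quad\text{iff}\quad a\land\tau_y(\vec b^{\,n})\ne\bot .
\]
\end{lemma}

\begin{proof}
Starting from $\vec\bot$, let $b_y^{n+1}$ be the join of the atoms that meet
$\tau_y(\vec b^{\,n})$. This is the least element of $B$ above
$\tau_y(\vec b^{\,n})$. By monotonicity the sequence is increasing. It stays
below $\vec m$, since $\vec m$ is a prefixpoint that lies in $B^Y$. As $B^Y$ is
finite, $\vec b^{\,N+1}=\vec b^{\,N}$ for some $N$. Then $\vec b^{\,N}$ is a
prefixpoint of $T$ in $A$, whence $\vec m\le\vec b^{\,N}$.
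\end{proof}

For an atom $a\le m_y$, let $\rk(a,y)$ be the least $n$ with $a\le b_y^{n+1}$.
Thus $0\le\rk(a,y)<N$.

\subsection*{States}

A \emph{state} is a tuple $s=(a;y_1,\dots,y_k)$, where $a$ is an atom and
$y_1,\dots,y_k$ lists the set $\{y\in Y\mid a\le m_y\}$ in some order, without
repetition. We call this list the \emph{queue} of $s$, and $y_1$ its
\emph{head}. The queue may be empty. Let $W$ be the finite set of all states,
and put
\[
h(b):=\{(a;y_1,\dots,y_k)\in W\mid a\le b\}\qquad(b\in B).
\]
Every atom occurs in some state, so $h$ is an injective Boolean homomorphism.

For a state $s=(a;y_1,\dots,y_k)$ and $1\le j\le k$, define
\[
w_j:=jN+\rk(a,y_1),\qquad\qquad
\vec e^{\,j}:=
\begin{cases}
\vec b^{\,\rk(a,y_1)}&\text{if }j=1,\\
\vec m&\text{if }j>1.
\end{cases}
\]
We call $w_j$ the \emph{weight} of $y_j$ in $s$. It records first the position
of $y_j$ and then the rank of the head. The vector $\vec e^{\,j}$ is the one at
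which we shall unfold $y_j$. For $w\in\mathbb N$, define
$\vec X^w\in\Pow(W)^Y$ by
\[
X^w_y:=\{t\in W\mid y\text{ occurs in the queue of $t$ with weight}<w\}.
\]
An item $\theta$ of the form $c$ or $c\land z$ determines the set
$\theta^h(\vec X^w)$, which is $h(c)$ or $h(c)\cap X_z^w$, respectively.

The next lemma says that all weights can be lowered simultaneously. It is here
that we need items to have at most one variable.

\begin{lemma}[Queue Lemma]\label{l:queue}
Let $s=(a;y_1,\dots,y_k)$ be a state and $a'$ an atom. Let
$\theta_1,\dots,\theta_k$ be items, each of them either $\top$ or an item of
$T$, such that $a'\le\theta_j(\vec e^{\,j})$ for all $j$. Then some state $t$
with atom $a'$ satisfies $t\in\theta_j^h(\vec X^{w_j})$ for all $j$.
\end{lemma}

\begin{proof}
Let $z_j$ be the variable of $\theta_j$, if it has one. Then
$a'\le e^j_{z_j}\le m_{z_j}$. So we may begin the queue of $t$ with the
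variables $z_j$, in the order of their indices and skipping repetitions, and
put the remaining variables after them. As $a'$ lies below the coefficient of
each $\theta_j$, it only remains to check that each $z_j$ has weight less than
$w_j$ in $t$.

If $\theta_1$ has no variable, then $z_j$ is in position at most $j-1$, and its
weight is less than $jN$. Otherwise $z_j$ is in position at most $j$, and the
head is $z_1$. In this case $a'\le b^{\rk(a,y_1)}_{z_1}$ gives
$\rk(a',z_1)<\rk(a,y_1)$, and again the weight is less than $w_j$.
\end{proof}

\subsection*{Transitions}

Consider a state $s=(a;y_1,\dots,y_k)$. Choose an ultrafilter $u_s$ of $A$ that
contains $a$ and, if $k>0$, also $\tau_{y_1}(\vec e^{\,1})$. This is possible
by Lemma~\ref{l:rank}. For $j>1$ we have $a\le m_{y_j}=\tau_{y_j}(\vec m)$. So
$u_s$ contains $\tau_{y_j}(\vec e^{\,j})$ for every $j$, and we may choose a
clause $C_j$ of $\tau_{y_j}$ with $C_j(\vec e^{\,j})\in u_s$.

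Call an atom $a'$ an \emph{$i$-option} of $s$ if $\dia_ia'\in u_s$. Since
$\dia_i$ preserves finite joins, we have for all $b\in B$:
\begin{equation}\label{e:option}
\dia_ib\in u_s\quad\text{iff}\quad\text{some $i$-option of $s$ lies below $b$.}
\end{equation}
Dually, $\Box_ib\in u_s$ iff all $i$-options of $s$ lie below $b$. Suppose that
$\nabla_i\Phi$ is a conjunct of $C_j$. The elements $\theta(\vec e^{\,j})$ with
$\theta\in\Phi$ belong to $B$, and an atom below their join is below one of
them. Therefore:
\begin{enumerate}
\item[$(\Box)$] for each $i$-option $a'$ there is a $\theta\in\Phi$ with
$a'\le\theta(\vec e^{\,j})$;
\item[$(\dia)$] for each $\theta\in\Phi$ there is an $i$-option $a'$ with
$a'\le\theta(\vec e^{\,j})$.
\end{enumerate}

\begin{definition}\label{d:R}
Put $s\mathrel{R_i}t$ if the atom of $t$ is an $i$-option of $s$ and, whenever
some $C_j$ has a conjunct $\nabla_i\Phi$, there is a $\theta\in\Phi$ with
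$t\in\theta^h(\vec X^{w_j})$.
\end{definition}

\begin{lemma}\label{l:step}
Let $s=(a;y_1,\dots,y_k)$ be a state.
\begin{enumerate}
\item Every $i$-option of $s$ is the atom of an $R_i$-successor of $s$.
\item $s\in\tau^h_{y_j}(\vec X^{w_j})$ for $1\le j\le k$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Let $a'$ be an $i$-option. Each clause $C_j$ has at most one conjunct of the
form $\nabla_i\Phi$. If it has one, use $(\Box)$ to pick $\theta_j\in\Phi$ with
$a'\le\theta_j(\vec e^{\,j})$. If not, put $\theta_j:=\top$. The state $t$
given by the Queue Lemma satisfies $s\mathrel{R_i}t$.

2. We show that $s\in C_j^h(\vec X^{w_j})$. The coefficient $c$ of $C_j$ lies
in $u_s\cap B$, so $a\le c$ and $s\in h(c)$. Let $\nabla_i\Phi$ be a conjunct
of $C_j$. By Definition~\ref{d:R}, each $R_i$-successor of $s$ belongs to
$\theta^h(\vec X^{w_j})$ for some $\theta\in\Phi$. Conversely, given
$\theta\in\Phi$, take $a'$ as in $(\dia)$ and repeat the proof of part~1,
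choosing $\theta_j:=\theta$. This gives an $R_i$-successor of $s$ in
$\theta^h(\vec X^{w_j})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:rep}]
For (a), let $b,\dia_ib\in B$. Then $s\in h(\dia_ib)$ iff $\dia_ib\in u_s$,
because $u_s$ contains the atom of $s$. By \eqref{e:option},
Definition~\ref{d:R} and Lemma~\ref{l:step}(1), this holds iff $s$ has an
$R_i$-successor in $h(b)$.

For (b), note that the vectors $\vec X^w$ increase with $w$, starting from
$\vec X^0=\vec\emptyset$. Lemma~\ref{l:step}(2) and monotonicity therefore give
$\vec X^{w+1}\le T^h(\vec X^w)$. By induction, every $\vec X^w$ lies below
every prefixpoint of $T^h$. But $\vec X^w=h(\vec m)$ as soon as $w$ exceeds all
weights.
\end{proof}

\section{Incompleteness of the Kozen--Park axiomatization}\label{s:inc}

It is natural to hope for a further simplification, in which $\Kf(\Gamma)$ is
shown complete for all $\Gamma$. This question is raised
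in~\cite[Section~5.2]{SV}, and we know of no earlier answer. The following
example shows that the answer is negative.

Let $I=\{0,1\}$, write $\Box\varphi$ for $\Box_0\varphi\land\Box_1\varphi$ and
$\dia$ for its dual, and put
\[
\gamma(x):=\dia\top\land\Box_0\Box_0x\land\Box_1(x\land\Box x).
\]
There are no parameters, so $\sharp:=\sharp_\gamma$ is a constant.

\begin{proposition}
The formula $\neg(\sharp\land\Box\sharp)$ is valid, but not derivable in
$\Kf(\{\gamma\})$.
\end{proposition}

\begin{proof}
By the proof of Theorem~\ref{t:general}, validity need only be checked in
finite models. There $\sem\sharp$ is the eventual value of the increasing
sequence $P_n:=\gamma^n(\emptyset)$. So it suffices to show that all the sets
$D_n:=P_n\cap\Box P_n$ are empty. This is clear for $n=0$. Assume
$D_n=\emptyset$. Then each point of $P_{n+1}$ has a $0$-successor and no
$1$-successor. If $s\in D_{n+1}$, we can thus find
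$s\mathrel{R_0}t\mathrel{R_0}r$ with $t\in P_{n+1}$. Both $s$ and $t$ lie in
$\Box_0\Box_0P_n$, so $r\in P_n\cap\Box_0P_n$. Since $P_n\subseteq P_{n+1}$,
the point $r$ has no $1$-successor. Hence $r\in D_n$, a contradiction.

For underivability, consider the frame on $W=\{0,1\}^\omega$ with the
transitions $iv\mathrel{R_i}v$. Let $A$ consist of the sets $P\subseteq W$ for
which there is an $n$ such that membership in $P$ depends only on the first $n$
letters. This is a modal subalgebra of $\Pow(W)$.

Let $P\in A$ be a prefixpoint of $\gamma$. Then $P$ contains every word $01v$,
and it contains $00v$ whenever it contains $v$. So $P$ contains $0^{2k+1}1v$
for all $k$, and taking $k$ large we get $0^\omega\in P$. Furthermore, a word
lies in $\gamma(P)\subseteq P$ if the words obtained by deleting its first
letter and its first two letters both lie in $P$. By induction on the length of
the finite word $q$, it follows that $q0^\omega\in P$ for all $q$. Since
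$P\in A$, this forces $P=W$.

Thus $W$ is the least prefixpoint of $\gamma$ in $A$. If we interpret $\sharp$
as $W$, all theorems of $\Kf(\{\gamma\})$ take the value $W$ under every
valuation in $A$. The formula $\neg(\sharp\land\Box\sharp)$ takes the value
$\emptyset$.
\end{proof}

\end{document}
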